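# Chromatic convergence for algebraic $K$-theory, away from $p$ and over $\mathrm{MU}$

Claude

*Autonomous unpublished manuscript*

**Abstract. —** Waldhausen conjectured that the algebraic $K$-theory of the $p$-local sphere is the limit of the $K$-theories of its chromatic localisations. We prove this conjecture away from $p$, for both the telescopic and the chromatic tower. To do so, we compute the $K$-groups of finite spectra of type $\geq n$ up to $p$-power torsion, for every $n$. The main tool is the Meyer–Wagner exhaustion of a torsion category by modules over a tower of quotients.

We also prove the conjecture integrally with the sphere replaced by $\mathrm{MU}$ or $\mathrm{BP}$. It follows that Waldhausen's comparison maps for the sphere admit retractions, as conjectured by Ko. Whether these maps are equivalences at $p$ remains open.

## §1. Introduction

Trace methods give access to the algebraic $K$-theory of connective ring spectra. The chromatic localisations of the sphere are far from connective, and beyond height one little is known about their $K$-groups.

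We'll approach these groups by a method that Meyer and Wagner [MW], following Efimov, developed to compute refined $\mathrm{TC}^-$. It replaces a localisation by a tower of quotients, on which one can then calculate.

### §1.1. Waldhausen's chromatic tower

Fix a prime $p$. Throughout, $\mathbb S$ and $\mathrm{MU}$ are $p$-localised. Let $\mathrm{Sp}_{\geq n}$ be the $\infty$-category of finite $p$-local spectra of type $\geq n$. There is a fibre sequence
$$K(\mathrm{Sp}_{\geq n+1})\longrightarrow K(\mathbb S)\longrightarrow K(L_n^f\mathbb S).$$
We write $L_n^\lambda$ for either $L_n^f$ or $L_n$.

**1.1. Conjecture** (Waldhausen [Wal84]). *The maps $K(\mathbb S)\to\lim_nK(L_n^\lambda\mathbb S)$ are equivalences.*

Waldhausen uses connective $K$-theory. We use the nonconnective version, but our results about limits hold for both.

**1.2. Earlier work.** McClure and Staffeldt [MS] proved the analogue for the connective covers $\tau_{\geq0}L_n\mathbb S$. Blumberg, Mandell and Yuan proved the analogue for $\mathrm{TC}$ [BMY1]. They also showed that the comparison map for $L_n^f$ splits on $p$-localised connective $K$-theory [BMY2, Theorem 1.9]. Ko [Ko] identifies both limits with the continuous $K$-theory of dualisable categories. His Conjecture 1.2 predicts that both comparison maps admit retractions and have nonzero cofibres.

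Levy [Lev] describes $K(L_1\mathbb S)$ and $K(\mathrm{Sp}_{\geq2})$ in terms of $\mathrm{TC}$. To our recollection he also announces work with Burklund on higher heights with $p$ inverted. We know of no written account of that work.

**1.3. Theorem** (see §5.1). *Let $n\geq1$.*

*(a) There is an isomorphism $K_*(\mathrm{Sp}_{\geq n})[\frac1p]\cong K_*(\mathbb F_p)[\frac1p]$. The inclusion $\mathrm{Sp}_{\geq n+1}\subseteq\mathrm{Sp}_{\geq n}$ induces zero on these groups.*

*(b) The map $K(L_n^f\mathbb S)\to K(L_n\mathbb S)$ is an equivalence after inverting $p$. For all $i\in\mathbb Z$ there is an exact sequence*
$$0\to K_i(\mathbb Z_{(p)})[\tfrac1p]\to K_i(L_n^\lambda\mathbb S)[\tfrac1p]\to K_{i-1}(\mathbb F_p)[\tfrac1p]\to0.$$

*(c) Conjecture 1.1 holds away from $p$. That is,*
$$K(\mathbb S)[\tfrac1p]\simeq\lim_n\bigl(K(L_n^\lambda\mathbb S)[\tfrac1p]\bigr),$$
*and both maps in Conjecture 1.1 are $\ell$-adic equivalences for every prime $\ell\neq p$.*

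So the failure of the telescope conjecture is invisible to $K$-theory away from $p$. The case $i=0$ is of separate interest, since subgroups of $K_0(\mathrm{Sp}_{\geq n})$ classify dense stable subcategories [Tho].

**1.4. Corollary.** *For every $n\geq1$, the group $K_0(\mathrm{Sp}_{\geq n})$ is the direct sum of $\mathbb Z$ and a $p$-power torsion group. In particular, up to scaling, finite spectra of type $\geq n$ carry exactly one nonzero $\mathbb Q$-valued Euler characteristic.*

### §1.2. What happens at $p$?

Over a complex oriented base we don't need to invert $p$. Let $\mathrm{Perf}(R)_{\geq n}$ consist of the perfect $R$-modules on which $p,v_1,\dots,v_{n-1}$ act nilpotently.

**1.5. Theorem** (see §5.2). *Let $R$ be $\mathrm{BP}$ or a positive tensor power of $\mathrm{MU}$, and let $n\geq1$. Then*
$$K_i(\mathrm{Perf}(R)_{\geq n+1})\longrightarrow K_i(\mathrm{Perf}(R)_{\geq n})$$
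*is zero for $i\leq2p^n-n-2$. Consequently $K(R)\simeq\lim_nK(L_nR)$.*

Descent then proves the first half of Ko's conjecture, with multiplicative structure.

**1.6. Theorem** (see §5.2). *Both maps $K(\mathbb S)\to\lim_nK(L_n^\lambda\mathbb S)$ admit retractions as maps of $\mathbb E_\infty$-rings. For each $i$, the map $K_i(\mathbb S)\to K_i(L_n^\lambda\mathbb S)$ is split injective for all sufficiently large $n$.*

**1.7. What remains open.** By Theorems 1.3 and 1.6, each limit in Conjecture 1.1 is the direct sum of $K(\mathbb S)$ and a $p$-local spectrum. We don't decide whether this complement vanishes. Thus the $p$-primary part of Conjecture 1.1 and the second half of Ko's conjecture are not settled here.

### §1.3. Towers of quotients

The recipe of [MW] starts from a tower of algebras $W_0\leftarrow W_1\leftarrow\cdots$ satisfying a bimodule condition. The condition has two consequences. Modules over the $W_r$ exhaust the torsion category. Moreover, every $W_r$-module becomes a retract of an induced module over $W_{r+1}$. We'll use two such towers.

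The first is $\mathbb S/p^\alpha\otimes\mathbb S[s]/s^m$, with Burklund's multiplications. Here $s$ is the filtration parameter for one step $X(k)\to X(k+1)$ of Ravenel's filtration of $\mathrm{MU}$. Graded modules over these quotients have eventually periodic Hilbert functions, with period a power of $p$. This forces the kernel of base change to $\mathrm{MU}$ to be $p$-power torsion. The filtration comes from the proof of the nilpotence theorem [DHS], and the counting argument is modelled on the Hilbert–Serre theorem.

The second is $\mathbb S[\tau]/\tau^m$, where $\tau$ is the parameter of the Whitehead filtration on $\mathrm{MU}$. Modulo $\tau^m$, almost all $v_n$ become honest polynomial variables. We can then use the trick from Quillen's proof of Gersten's conjecture [Qui, §7]. The dévissage in this part follows Blumberg–Mandell [BM] and Barwick–Lawson [BL]. Viewing $\tau$-torsion objects as algebraic is familiar from Gheorghe–Wang–Xu [GWX].

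### §1.4. Overview of this article

In §2 we put the recipe into the form we need. In §3 we control base change to $\mathrm{MU}$, and in §4 we compute over $\mathrm{MU}$. These results are combined in §5.

**1.8. Notation and conventions.**

(a) **Categories.** Small stable $\infty$-categories are idempotent complete. For an $\mathbb E_1$-ring $R$ we put $\mathcal C_R=\mathcal C\otimes\mathrm{Perf}(R)$. Nonconnective $K$-theory preserves filtered colimits and sends Karoubi sequences to fibre sequences.

(b) **Torsion.** We call $\mathcal C$ *$p$-torsion* if every object is killed by a power of $p$. Then $\mathrm{Ind}(\mathcal C)$ is a module over the idempotent algebra $\mathrm{Sp}_p^\wedge$ in $\mathrm{Pr}^{\mathrm L}$. Hence $\mathrm{Perf}(\mathbb S_p)$ acts on $\mathcal C$, compatibly with all exact functors between $p$-torsion categories.

(c) **Gradings.** For a graded spectrum $X$, we write $X_j$ for the weight $j$ part and put $X(w)_j=X_{j-w}$. Modules over graded rings are always graded.

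(d) **Chromatic localisation.** Put $v_0=p$, let $v_1,v_2,\ldots\in\pi_*\mathrm{MU}$ be the Hazewinkel generators, and let $I_n=(v_0,\dots,v_{n-1})$. On $\mathrm{MU}$-modules, both $L_n$ and $L_n^f$ agree with localisation away from $I_{n+1}$; see [GM, §6] and [Hov, §1]. In particular $(\mathrm{Sp}_{\geq n})_{\mathrm{MU}}\simeq\mathrm{Perf}(\mathrm{MU})_{\geq n}$.

## §2. Torsion categories and how to exhaust them

In this section we recall two standard tools and then the construction from [MW].

### §2.1. Supports and connectivity

**2.1. Supports.** Let $B$ be an $\mathbb E_1$-algebra over a graded $\mathbb E_\infty$-ring, and let $f_1,\dots,f_m,g$ be homogeneous homotopy classes of the latter. Let $\mathrm{Perf}(B\text{ on }f)$ consist of the perfect modules that vanish after inverting any one $f_j$. As a thick subcategory it is generated by the weight shifts of the Koszul complex $B/(f_1,\dots,f_m)$. By the Thomason–Neeman localisation theorem [Nee],
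$$\mathrm{Perf}(B\text{ on }f,g)\to\mathrm{Perf}(B\text{ on }f)\to\mathrm{Perf}(B[g^{-1}]\text{ on }f)$$
is a Karoubi sequence. Inductively, $K(\mathrm{Perf}(B\text{ on }f))$ is the total fibre of the $m$-cube
$$S\longmapsto K\bigl(B[f_j^{-1}\mid j\in S]\bigr),\qquad S\subseteq\{1,\dots,m\}.$$

**2.2. Waldhausen's estimates.** Let $B\to B'$ be a map of connective $\mathbb E_1$-rings that is bijective on $\pi_0$. We'll use the following facts; see [Wal78] and [LT, Lemma 2.4].

(a) If its fibre is $c$-connective, with $c\geq1$, then the fibre of $K(B)\to K(B')$ is $(c+1)$-connective.

(b) If $B[\frac1p]\simeq B'[\frac1p]$, then $K(B)[\frac1p]\simeq K(B')[\frac1p]$.

### §2.2. The recipe

Let $\mathbb S[z]$ be the graded $\mathbb E_\infty$-ring $\mathbb S[\mathbb N]$, with $z$ of weight $1$ or $-1$. Let $\mathcal X$ be its $\infty$-category of graded modules. It is compactly generated by invertible objects, hence rigid. In this subsection, tensor products are taken in $\mathcal X$.

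**2.3. Definition.** A *good tower* is a tower $W_0\leftarrow W_1\leftarrow\cdots$ of $\mathbb E_1$-algebras in $\mathcal X^\omega$ with the following properties. Each $W_r$ lies in the thick tensor ideal $\mathcal V\subseteq\mathcal X^\omega$ generated by $W_0$. Each map $W_{r+1}\otimes W_r\to W_r\otimes W_r$ factors, as a map of $W_{r+1}$-$W_r$-bimodules, through the multiplication $W_{r+1}\otimes W_r\to W_r$.

**2.4. Theorem** ([MW, §2.4]). *For a good tower, the forgetful functors induce an $\mathcal X^\omega$-linear equivalence*
$$\operatorname*{colim}_r\mathrm{LMod}_{W_r}(\mathcal X^\omega)\simeq\mathcal V.$$

**2.5. Corollary.** *Let $\mathcal D$ be an $\mathcal X^\omega$-module. Let $\mathcal D^W\subseteq\mathcal D$ be the thick subcategory generated by the objects $W_0\otimes D$.*

*(a) Every class in $K_i(\mathcal D^W)$ comes from $K_i(\mathrm{LMod}_{W_r}(\mathcal D))$ for some $r$.*

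*(b) Every $M\in\mathrm{LMod}_{W_r}(\mathcal D)$ is a retract of the induced module $W_r\otimes M$ in $\mathrm{LMod}_{W_{r+1}}(\mathcal D)$.*

*Proof.* The right adjoint of $\mathrm{Ind}(\mathcal V)\to\mathcal X$ preserves colimits, and it is $\mathcal X$-linear by rigidity. So $\mathcal V\otimes_{\mathcal X^\omega}\mathcal D\to\mathcal D$ is fully faithful, with image $\mathcal D^W$. By Theorem 2.4,
$$\mathcal D^W\simeq\operatorname*{colim}_r\mathrm{LMod}_{W_r}(\mathcal X^\omega)\otimes_{\mathcal X^\omega}\mathcal D.$$
The functor from the $r$th term to $\mathcal D^W$ factors through $\mathrm{LMod}_{W_r}(\mathcal D)$. This proves (a).

Definition 2.3 provides a bimodule map $W_r\to W_r\otimes W_r$. Its composite with the multiplication is right $W_r$-linear and preserves the unit, so this composite is an equivalence. Applying $-\otimes_{W_r}M$ proves (b). ∎

**2.6. Example.** Truncating the weights makes $\mathbb S[z]/z^m$ an $\mathbb E_\infty$-algebra, and the tower $\mathbb S[z]/z^{2^r}$ is good. To see this, say $z$ has weight $1$ and consider
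$$\mathbb S[z]/z^{2m}\otimes\mathbb S[z]/z^m\longrightarrow\mathbb S[z]/z^m\otimes\mathbb S[z]/z^m.$$
The target lives in weights $<2m$. So this algebra map factors through the truncation of its source to weights $<2m$. That truncation is the multiplication map onto $\mathbb S[z]/z^m$.

**2.7. Example.** By [MW, §2.5], Burklund's $\mathbb E_1$-rings $\mathbb S/p^\alpha$ from [Bur] contain a subtower $\mathbb S/p^{\alpha_r}$ satisfying the conditions of Definition 2.3 in spectra. Tensoring its factorisations with those of Example 2.6 shows that
$$W_r=\mathbb S/p^{\alpha_r}\otimes_{\mathbb S}\mathbb S[z]/z^{2^r}$$
is a good tower. If $\mathcal D$ is $p$-torsion, then $\mathcal D^W$ consists of all $z$-nilpotent objects.

## §3. Hilbert series and base change to $\mathrm{MU}$

This section is devoted to the following result. It needs no connectivity or regularity hypothesis.

**3.1. Theorem.** *Let $\mathcal C$ be a $p$-torsion stable $\infty$-category. For every $i$, the kernel of $K_i(\mathcal C)\to K_i(\mathcal C_{\mathrm{MU}})$ is $p$-power torsion.*

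### §3.1. One step in Ravenel's filtration

**3.2. The Rees algebra.** Let $X(k)$ be the $p$-localised Thom spectrum of $\Omega\mathrm{SU}(k)\to\mathrm{BU}$. These form a sequence of $\mathbb E_2$-rings with $X(1)=\mathbb S$ and colimit $\mathrm{MU}$.

Fix $k\geq1$, and put $R=X(k)$ and $R'=X(k+1)$. The $\mathbb E_1$-$R$-algebra $R'$ is obtained by freely adding a nullhomotopy of one class $\theta\in\pi_{2k-1}R$ [Bea]. Indeed, let $\theta$ be the attaching map of the bottom cell of $R'/R$. Then the comparison map from the free algebra is a homology isomorphism, since $H_*R'$ is polynomial over $H_*R$ on one generator of degree $2k$.

Let $s$ have weight $1$. Let $F$ be the graded $\mathbb E_1$-algebra over $R[s]$ obtained by freely adding a nullhomotopy of $s\theta$. Graded modules over $F[s^{-1}]$ are the same as $R'$-modules. Moreover,
$$F/s\simeq R\otimes\mathbb S[b]$$
is free on a class $b$ of degree $2k$ and weight $1$. Therefore $F_j=0$ for $j<0$ and $F_0=R$. For $j\geq0$, the $R$-module $F_j$ has a cell structure with $j+1$ cells, all of even dimension.

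Let $(W_r)$ be the tower from Example 2.7, with $z=s$.

**3.3. Lemma.** *For every $r$ there are a power $q$ of $p$ and a class $y\in\pi_{2kq}\bigl((W_r\otimes_{\mathbb S[s]}F)_q\bigr)$ whose reduction modulo $s$ is $b^q$.*

*Proof.* Put $\alpha=\alpha_r$. The spectral sequence of the filtered ring $\mathbb S/p^\alpha\otimes F$ is multiplicative, with
$$E_1=\pi_*(\mathbb S/p^\alpha\otimes R)[b].$$
In this ring $p^\alpha=0$, and $b$ is central of even degree. If a power $u$ of $b$ survives to $E_m$, then
$$d_m(u^{p^\alpha})=p^\alpha u^{p^\alpha-1}d_m(u)=0.$$
By induction, $b^{p^{\alpha(m-1)}}$ survives to $E_m$. This means that it lifts modulo $s^m$. Take $m=2^r$. ∎

### §3.2. Hilbert functions with values in $K$-theory

**3.4. Hilbert functions.** Put $\mathcal D=\mathcal C\otimes\mathrm{Perf}(F)$. It is generated by the objects $F\otimes_RX(w)$ with $X\in\mathcal C_R$ and $w\in\mathbb Z$. Since $F$ lives in weights $\geq0$ and $F_0=R$, these objects give a semiorthogonal decomposition of $\mathcal D$ into copies of $\mathcal C_R$, indexed by $w$. Hence
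$$K_i(\mathcal D)\cong K_i(\mathcal C_R)[t^{\pm1}].$$

For each $j$, the weight $j$ part defines an exact functor $\mathcal D\to\mathcal C_R$. Let $h_j\colon K_i(\mathcal D)\to K_i(\mathcal C_R)$ be the induced map. The cell structure of $F_j$ and the additivity theorem give
$$h_j(xt^0)=(j+1)x\qquad\text{for }x\in K_i(\mathcal C_R)\text{ and }j\geq0.\tag{3.1}$$

So free modules have linearly growing Hilbert functions. We'll now see that modules over the tower have eventually periodic ones.

Fix $r$, and choose $q$ and $y$ as in Lemma 3.3 for the next algebra $W_{r+1}$. Any $M\in\mathrm{LMod}_{W_r}(\mathcal D)$ is a module over $W_{r+1}\otimes_{\mathbb S[s]}F$, which is an algebra in graded $R$-modules. Multiplication by $y$ therefore gives maps
$$y\colon\Sigma^{2kq}M_{j-q}\longrightarrow M_j$$
in $\mathcal C_R$, natural in $M$.

**3.5. Lemma.** *For each $M\in\mathrm{LMod}_{W_r}(\mathcal D)$, these maps are equivalences for all but finitely many $j$.*

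*Proof.* The maps are defined for all objects of $\mathrm{LMod}_{W_{r+1}}(\mathcal D)$, and the objects with the claimed property form a thick subcategory. By Corollary 2.5(b), it suffices to treat $W_r\otimes_{\mathbb S[s]}D$ for $D\in\mathcal D$. We may then assume $D=F\otimes_RX(w)$.

The powers of $s$ give this module a finite filtration. Its quotients are weight shifts of $\mathbb S/p^{\alpha_r}\otimes\mathbb S[b]\otimes X$. On them $y$ acts as $b^q$, whose cofibre is concentrated in $q$ weights. ∎

*Proof of Theorem 3.1.* Since $K$-theory preserves filtered colimits, it suffices to treat each map $K_i(\mathcal C_R)\to K_i(\mathcal C_{R'})$. Let $x$ lie in its kernel.

Inverting $s$ gives a Karoubi sequence $\mathcal D^W\to\mathcal D\to\mathcal C_{R'}$. So $xt^0\in K_i(\mathcal D)$ lifts to $K_i(\mathcal D^W)$. By Corollary 2.5(a), it lifts further to a class $\xi\in K_i(\mathrm{LMod}_{W_r}(\mathcal D))$ for some $r$.

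By Lemma 3.5, the cofibre of $y$ defines an exact functor
$$\mathrm{LMod}_{W_r}(\mathcal D)\longrightarrow\bigoplus_{j\in\mathbb Z}\mathcal C_R.$$
The image of $\xi$ lies in $\bigoplus_jK_i(\mathcal C_R)$, so almost all of its components vanish. But for every $j\geq q$, additivity and (3.1) show that its $j$th component is
$$h_j(xt^0)-h_{j-q}(xt^0)=qx.$$
Thus $qx=0$. ∎

## §4. The $K$-theory of torsion $\mathrm{MU}$-modules

We now compute on the other side of the base change. The following class of rings contains everything we need.

**4.1. Definition.** Let $E$ be an $\mathbb E_\infty$-$\mathrm{MU}$-algebra with even homotopy groups. An $\mathbb E_1$-$E$-algebra $R$ is *of polynomial type* if
$$\pi_*R=\mathbb Z_{(p)}[x_1,x_2,\dots]$$
for classes $x_j\in\pi_{2w_j}E$ with $w_j>0$ and $w_j\to\infty$, and if $v_1,v_2,\dots$ occur among the $x_j$.

Examples are $R=E=\mathrm{MU}^{\otimes m}$ for $m\geq1$, and the quotient $R=\mathrm{BP}$ of $E=\mathrm{MU}$.

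**4.2. Theorem.** *Let $R$ be of polynomial type and let $n\geq1$.*

*(a) There is a $K_*(\mathbb S_p)$-linear map*
$$\chi_n\colon K_*(\mathrm{Perf}(R)_{\geq n})\longrightarrow K_*(\mathbb F_p)$$
*which is an isomorphism after inverting $p$. It vanishes on the image of $K_*(\mathrm{Perf}(R)_{\geq n+1})$. If $M$ is perfect and $\pi_*M\cong\pi_*R/(v_0^{a_0},\dots,v_{n-1}^{a_{n-1}})$, then $\chi_n[M]=a_0\cdots a_{n-1}$.*

*(b) The map $K_i(\mathrm{Perf}(R)_{\geq n+1})\to K_i(\mathrm{Perf}(R)_{\geq n})$ is zero for $i\leq2p^n-n-2$.*

### §4.1. The Whitehead filtration and its quotients

**4.3. A $t$-structure.** For a graded spectrum $X$ put $\pi_{a,w}X=\pi_{a+2w}X_w$. In this section we call $X$ connective if $\pi_{a,w}X=0$ for $a<0$. This defines a $t$-structure compatible with the tensor product, whose heart is the category of graded abelian groups. The twist $X\langle w\rangle=\Sigma^{2w}X(w)$ is $t$-exact. We write $t$ for the action of $\langle1\rangle$ on $K$-groups.

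The estimates in 2.2 also hold for connective graded rings $B$. Indeed, $\mathrm{Perf}(B)$ is the union over $N$ of the categories of perfect modules over the connective rings $\mathrm{End}_B\bigl(\bigoplus_{|w|\leq N}B\langle w\rangle\bigr)$.

**4.4. The Rees algebra.** Let $X[\tau^{\pm1}]$ denote a spectrum $X$ placed in every weight. This construction is right adjoint to forgetting the grading. Put
$$A=\tau_{\geq0}\bigl(R[\tau^{\pm1}]\bigr),\qquad A_E=\tau_{\geq0}\bigl(E[\tau^{\pm1}]\bigr),$$
so that $A_w=\tau_{\geq2w}R$. Then $A$ is an $\mathbb E_1$-algebra over $A_E$, which is an $\mathbb E_\infty$-algebra over $\mathbb S[\tau]$. Here $\tau$ has weight $-1$.

Writing $P=\pi_{2*}R$, we have
$$\pi_{*,*}A=P[\tau],\qquad x_j\in\pi_{0,w_j},\qquad\tau\in\pi_{2,-1}.$$
Graded $A[\tau^{-1}]$-modules are the same as $R$-modules, and $\langle1\rangle$ corresponds to $\Sigma^2$. The quotients
$$V_k=A/\tau^{k+1}=\tau_{\leq2k}A$$
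form a tower of $A_E$-algebras, with $V_0=P$. For an $A_E$-algebra $B$ we put $\mathrm{Perf}(B)_{\geq n}=\mathrm{Perf}(B\text{ on }v_0,\dots,v_{n-1})$.

**4.5. Polynomial generators.** The free graded $\mathbb E_1$-ring $\mathbb S[x_j]$ on $\mathbb S\langle w_j\rangle$ admits a graded $\mathbb E_2$-structure with even $\mathbb E_2$-cells. As $E$ is even, the class $x_j$ is realised by an $\mathbb E_2$-map $\mathbb S[x_j]\to E$. See [Lur], [HW, §4] and [ABM, §3].

For a set $J$ of indices put $T_J=\bigotimes_{j\in J}\mathbb S[x_j]$ and $P_J=\mathbb Z_{(p)}[x_j\mid j\in J]$. Let $T$ be the tensor product over all indices. Since $E$ is $\mathbb E_\infty$, the maps above combine to an $\mathbb E_2$-map $T\to E$. Since $T$ is connective, this corresponds to a graded $\mathbb E_2$-map $T\to A_E$. So each $V_k$ is an $\mathbb E_1$-$T$-algebra.

**4.6. Lemma.** *Let $J_0=\{j\mid w_j\leq k\}$. There are a graded $\mathbb E_1$-ring $V'$ with $\pi_{*,*}V'=P_{J_0}[\tau]/\tau^{k+1}$ and an equivalence of graded $\mathbb E_1$-rings*
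$$V'\otimes\bigotimes_{j\notin J_0}\mathbb S[x_j]\simeq V_k.$$

*Proof.* Let $\mathcal L$ be the localising subcategory of graded $T_{J_0}$-modules generated by the $T_{J_0}\langle w\rangle$ with $w\leq0$. It is a monoidal subcategory, so the right adjoint $\Gamma$ of its inclusion is lax monoidal. Thus $V'=\Gamma V_k$ is a $T_{J_0}$-algebra with an algebra map to $V_k$. Note that $\Gamma$ kills every module concentrated in positive weights.

For $0\leq a\leq k$, the module $\pi_{2a,*}V_k=P\tau^a$ is a direct sum of two $P_{J_0}$-modules. The first is
$$P_{J_0}\tau^a\simeq\mathbb Z_{(p)}\otimes T_{J_0}\langle-a\rangle,$$
which lies in $\mathcal L$. The second is spanned by the monomials involving some $x_j$ with $j\notin J_0$. It lives in weights $\geq k+1-a>0$, so $\Gamma$ kills it.

Induction over the Postnikov tower of $V_k$ now identifies $\pi_{*,*}V'$ with the subring $P_{J_0}[\tau]/\tau^{k+1}$. The induced algebra map $V'\otimes_{T_{J_0}}T\to V_k$ is then an isomorphism on homotopy groups. ∎

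For $J\supseteq J_0$ we put $V_{k,J}=V'\otimes T_{J\smallsetminus J_0}$.

### §4.2. Dévissage

Let $n\geq1$. Let $\mathrm{Coh}(V_k)_{\geq n}$ consist of the $V_k$-modules $M$ for which $\pi_{*,*}M$ is a finitely presented $P$-module killed by a power of $I_n$. This is a stable $\infty$-category, because $P$ is coherent.

Every finitely presented graded $P$-module has a finite free resolution. Therefore $\mathrm{Coh}(V_0)_{\geq n}=\mathrm{Perf}(V_0)_{\geq n}$.

**4.7. Lemma.** *The functors $\mathrm{Perf}(\mathbb F_p)\to\mathrm{Coh}(V_k)_{\geq n}$ sending $\mathbb F_p$ to $(P/I_n)\langle w\rangle$ induce an isomorphism*
$$K_*(\mathbb F_p)[t^{\pm1}]\cong K_*(\mathrm{Coh}(V_k)_{\geq n}).$$

*Proof.* Let $J$ run through the finite sets containing $J_0$ and the indices of $v_1,\dots,v_{n-1}$. Define $\mathrm{Coh}(V_{k,J})_{\geq n}$ in the same way, using $P_J$. It has a bounded $t$-structure. The heart is the noetherian category of finitely generated graded $I_n$-power torsion $P_J$-modules.

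For noetherian hearts, the theorem of the heart holds in nonconnective $K$-theory ([Bar], [AGH, Theorem 1.3]). Quillen's dévissage theorem then reduces us to finitely generated graded modules over $P_J/I_n$. This is a positively graded polynomial ring over $\mathbb F_p$, so the $K$-groups are $K_*(\mathbb F_p)[t^{\pm1}]$ by [Qui, §6, Theorem 6]. This proves the assertion for $V_{k,J}$, compatibly with enlarging $J$.

It remains to see that base change gives an equivalence
$$\operatorname*{colim}_J\mathrm{Coh}(V_{k,J})_{\geq n}\simeq\mathrm{Coh}(V_k)_{\geq n}.$$
As $\pi_{*,*}V_{k,J}$ is noetherian, every $M\in\mathrm{Coh}(V_{k,J})_{\geq n}$ has a cell structure with finitely many cells in each dimension. So $\mathrm{Hom}(M,-)$ preserves filtered colimits that are uniformly bounded above. The base changes are $t$-exact, so the functor is fully faithful. Its image contains the heart, since every finitely presented $P$-module is extended from some $P_J$. Hence it is essentially surjective. ∎

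Let
$$\rho\colon K_*(\mathrm{Perf}(A)_{\geq n})\longrightarrow K_*(\mathrm{Perf}(V_0)_{\geq n})\cong K_*(\mathbb F_p)[t^{\pm1}]$$
be reduction modulo $\tau$.

**4.8. Proposition.** *Inverting $\tau$ gives exact sequences*
$$0\to K_i(\mathbb F_p)[t^{\pm1}]\xrightarrow{\ \iota\ }K_i(\mathrm{Perf}(A)_{\geq n})\to K_i(\mathrm{Perf}(R)_{\geq n})\to0,$$
*and $\rho\circ\iota=1-t^{-1}$.*

*Proof.* Put $\mathcal D=\mathrm{Perf}(A)_{\geq n}$, and take the good tower $W_r=\mathbb S[\tau]/\tau^{2^r}$. By 2.1 there is a Karoubi sequence
$$\mathcal D^W\to\mathcal D\to\mathrm{Perf}(R)_{\geq n}.$$

The $\tau$-nilpotent perfect $A$-modules form the thick subcategory generated by the twists of $A/\tau=P$. By coherence and the existence of finite free resolutions, these are exactly the $A$-modules whose total homotopy is finitely presented over $P$. Hence
$$\mathrm{LMod}_{W_r}(\mathcal D)=\mathrm{Coh}(V_{2^r-1})_{\geq n}.$$
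By Corollary 2.5(a) and Lemma 4.7, the modules $(P/I_n)\langle w\rangle$ induce a surjection $K_i(\mathbb F_p)[t^{\pm1}]\to K_i(\mathcal D^W)$. Let $\iota$ be its composite with the map to $K_i(\mathcal D)$.

The module $V_0\otimes_AP/I_n$ has two homotopy objects: $P/I_n$ in degree $0$ and $(P/I_n)\langle-1\rangle$ in degree $3$. Its Postnikov filtration respects the $\mathbb F_p$-action, so additivity gives $\rho\iota=1-t^{-1}$. This map is injective. Therefore the surjection above is bijective, and $K_i(\mathcal D^W)\to K_i(\mathcal D)$ is injective for every $i$. The long exact localisation sequence breaks up as claimed. ∎

### §4.3. Approximation by the quotients

**4.9. Lemma.** *Let $n\geq1$.*

*(a) The map $K_i(\mathrm{Perf}(A)_{\geq n})\to K_i(\mathrm{Perf}(V_k)_{\geq n})$ is bijective for $i\leq2k+2-n$.*

*(b) The map $\rho$ is an isomorphism after inverting $p$.*

*Proof.* By 2.1, both $K$-theory spectra in (a) are total fibres of $n$-cubes, obtained by inverting subsets of $v_0,\dots,v_{n-1}$. These classes lie in $\pi_{0,*}$, so all rings in the cubes are connective. At each vertex, the ring map has $(2k+2)$-connective fibre. By 2.2(a), the map on $K$-theory has $(2k+3)$-connective fibre. Passing to total fibres loses at most $n$ degrees, which proves (a).

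For (b), let $B$ be obtained from $A$ by inverting a subset of $v_1,\dots,v_{n-1}$, and put $B_0=B/\tau$. By 2.1 it suffices to show that
$$K(\mathrm{Perf}(B\text{ on }p))\longrightarrow K(\mathrm{Perf}(B_0\text{ on }p))$$
is an equivalence after inverting $p$. Factor $B\to B_0$ through the connective ring
$$B'=B[\tfrac1p]\times_{B_0[1/p]}B_0.$$
The map $B\to B'$ is bijective on $\pi_{0,*}$, and $B[\frac1p]\simeq B'[\frac1p]$. By 2.2(b) and localisation, it induces an equivalence on $K(\mathrm{Perf}(-\text{ on }p))[\frac1p]$. The map $B'\to B_0$ is an equivalence modulo $p$. So it induces an equivalence on categories of $p$-torsion perfect modules. ∎

**4.10. Lemma.** *Put $d=p^n-1$ and assume $k<d$. Then the image of*
$$K_*(\mathrm{Perf}(V_k)_{\geq n+1})\longrightarrow K_*(\mathrm{Perf}(V_k)_{\geq n})$$
*is contained in the image of $1-t^d$.*

*Proof.* The class $v_n$ has weight $d>k$. By Lemma 4.6 we can write $V_k\simeq C\otimes\mathbb S[v_n]$, where $C$ contains all other generators. A $v_n$-nilpotent perfect $V_k$-module is perfect over $C$, because this holds for the generator $V_k/v_n$. Hence
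$$\Phi(M)=V_k\otimes_CM$$
defines an exact functor $\mathrm{Perf}(V_k)_{\geq n+1}\to\mathrm{Perf}(V_k)_{\geq n}$. The support condition holds since $\pi_{*,*}\Phi(M)=(\pi_{*,*}M)[v_n]$.

The standard bimodule resolution of the free algebra $\mathbb S[v_n]$ gives a natural cofibre sequence
$$\Phi(M)\langle d\rangle\to\Phi(M)\to M.$$
By additivity, the inclusion induces $(1-t^d)\Phi_*$. ∎

*Proof of Theorem 4.2.* By Proposition 4.8, the map $\rho$ descends to
$$\chi_n\colon K_*(\mathrm{Perf}(R)_{\geq n})\longrightarrow K_*(\mathbb F_p)[t^{\pm1}]/(1-t)=K_*(\mathbb F_p).$$
It is $K_*(\mathbb S_p)$-linear by 1.8(b), and an isomorphism after inverting $p$ by Lemma 4.9(b). To see that it vanishes on classes from $\mathrm{Perf}(R)_{\geq n+1}$, lift such a class to $\mathrm{Perf}(A)_{\geq n+1}$. Then use Lemma 4.7 and the exact sequence
$$0\to(P/I_n)\langle p^n-1\rangle\xrightarrow{v_n}P/I_n\to P/I_{n+1}\to0.$$

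Let $M$ be as in (a), and put $\widetilde M=\tau_{\geq0}(M[\tau^{\pm1}])$. This is a connective $A$-module with
$$\widetilde M/\tau\simeq P/(v_0^{a_0},\dots,v_{n-1}^{a_{n-1}}).$$
Its base change to $\pi_{0,*}A=P$ is perfect, so $\widetilde M$ is perfect. Thus it is a lift of $M$ to $\mathrm{Perf}(A)_{\geq n}$. Its reduction has a filtration with $a_0\cdots a_{n-1}$ quotients, each a twist of $P/I_n$. This finishes the proof of (a).

For (b), put $d=p^n-1$ and $k=d-1$, so that $2k+2-n=2p^n-n-2$. Let $i$ be at most this number, and let $x\in K_i(\mathrm{Perf}(R)_{\geq n+1})$. By Proposition 4.8, $x$ lifts to $K_i(\mathrm{Perf}(A)_{\geq n+1})$. Let $x'$ be the image of this lift in $K_i(\mathrm{Perf}(A)_{\geq n})$.

By Lemma 4.10, $x'$ becomes divisible by $1-t^d$ after base change to $V_k$. By Lemma 4.9(a), this base change is a $t$-equivariant isomorphism in degree $i$. So $x'$ is itself divisible by $1-t^d$. After inverting $\tau$, the operator $t$ is induced by $\Sigma^2$ and is therefore the identity. Hence $x$ maps to zero in $K_i(\mathrm{Perf}(R)_{\geq n})$. ∎

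## §5. Back to the sphere

### §5.1. Proof of Theorem 1.3 and Corollary 1.4

Let $n\geq1$ and consider the $K_*(\mathbb S_p)$-linear composite
$$K_*(\mathrm{Sp}_{\geq n})\longrightarrow K_*(\mathrm{Perf}(\mathrm{MU})_{\geq n})\xrightarrow{\ \chi_n\ }K_*(\mathbb F_p).\tag{5.1}$$

**5.1. Proposition.** *Both maps in (5.1) are isomorphisms after inverting $p$.*

*Proof.* After inverting $p$, the first map is injective by Theorem 3.1 and the second is bijective by Theorem 4.2(a). It remains to show that the composite becomes surjective.

By [HS, Proposition 5.14] there is a finite spectrum $Y$ of type $n$ with
$$\mathrm{MU}_*Y\cong\mathrm{MU}_*/(v_0^{a_0},\dots,v_{n-1}^{a_{n-1}}),$$
where all $a_j$ are powers of $p$. The composite sends $[Y]$ to a power of $p$. By linearity it suffices to show that $K_i(\mathbb S_p)[\frac1p]\to K_i(\mathbb F_p)[\frac1p]$ is surjective for $i>0$.

By 2.2(b) we may replace $\mathbb S_p$ by $\mathbb Z_p$. By Gabber's rigidity theorem [Gab], the fibre of $K(\mathbb Z_p)\to K(\mathbb F_p)$ has uniquely $\ell$-divisible homotopy groups for all $\ell\neq p$. The group $K_i(\mathbb F_p)$ is finite of order prime to $p$. So the boundary map out of it vanishes, which gives the surjectivity. ∎

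*Proof of Theorem 1.3 and Corollary 1.4.* Part (a) follows from Proposition 5.1, since $\chi_n$ vanishes on classes of type $\geq n+1$. In degree $0$, the map (5.1) has $p$-power torsion kernel and infinite cyclic image. This gives Corollary 1.4.

The inclusion of $\mathrm{Sp}_{\geq n+1}$ into $\mathrm{Perf}(\mathbb S)$ factors through $\mathrm{Sp}_{\geq n}$. By (a), it induces zero on $K_*(-)[\frac1p]$. Also $K(\mathbb S)[\frac1p]\simeq K(\mathbb Z_{(p)})[\frac1p]$ by 2.2(b). So the localisation sequence gives the exact sequences in (b) for $L_n^f$.

To compare the two towers, let $\mathcal T^f$ and $\mathcal T$ be the categories of $p$-torsion perfect modules over $L_n^f\mathbb S$ and $L_n\mathbb S$. Since $L_n^f\mathrm{MU}\simeq L_n\mathrm{MU}$, we have $\mathcal T^f_{\mathrm{MU}}\simeq\mathcal T_{\mathrm{MU}}$. Consider
$$K_*(\mathcal T^f)[\tfrac1p]\to K_*(\mathcal T)[\tfrac1p]\to K_*(\mathcal T_{\mathrm{MU}})[\tfrac1p].$$
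The composite is bijective, by Proposition 5.1 and the five lemma applied to the Karoubi sequence
$$\mathrm{Sp}_{\geq n+1}\to\mathrm{Sp}_{\geq1}\to\mathcal T^f.$$
The second map is injective by Theorem 3.1. So both maps are bijective. As $L_n^f\mathbb S[\frac1p]\simeq L_n\mathbb S[\frac1p]\simeq\mathbb Q$, localisation shows that $K(L_n^f\mathbb S)[\frac1p]\simeq K(L_n\mathbb S)[\frac1p]$. This proves (b).

By (a) and (b), the kernels and cokernels of $K_i(\mathbb S)\to K_i(L_n^\lambda\mathbb S)$ form towers whose transition maps have $p$-power torsion images. These towers become pro-zero after inverting $p$. Moreover, every prime $\ell\neq p$ acts invertibly on them as pro-groups. The Milnor sequence gives both assertions of (c), for connective and nonconnective $K$-theory alike. ∎

### §5.2. Proof of Theorems 1.5 and 1.6

*Proof of Theorem 1.5.* The vanishing statement is Theorem 4.2(b). By 1.8(d), the fibre of $K(R)\to K(L_nR)$ is $K(\mathrm{Perf}(R)_{\geq n+1})$. Since $2p^n-n-2\to\infty$, the homotopy groups of these fibres form pro-zero towers in each degree. So the limit of the fibres vanishes. ∎

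*Proof of Theorem 1.6.* Put $R^\bullet=\mathrm{MU}^{\otimes(\bullet+1)}$. The unit $\mathbb S\to\mathrm{MU}$ is $1$-connected. By Dundas–Rognes [DR], the connectivity of
$$K(\mathbb S)\longrightarrow\mathrm{Tot}_mK(R^\bullet)$$
therefore tends to infinity with $m$. Their theorem concerns connective $K$-theory. This makes no difference here, as all these rings are connective with $\pi_0=\mathbb Z_{(p)}$.

Using Theorem 1.5 for each $R^j$, we obtain maps of $\mathbb E_\infty$-rings under $K(\mathbb S)$:
$$\lim_nK(L_n^f\mathbb S)\to\lim_nK(L_n\mathbb S)\to\mathrm{Tot}\,\lim_nK(L_nR^\bullet)\simeq\mathrm{Tot}\,K(R^\bullet)\simeq K(\mathbb S).$$
These are the desired retractions. They restrict to retractions for the limits of the connective covers.

Finally, fix $i$ and choose $m$ with $K_i(\mathbb S)\cong\pi_i\mathrm{Tot}_mK(R^\bullet)$. The functor $\mathrm{Tot}_m$ is a finite limit. So the proof of Theorem 1.5 shows that
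$$K_i(\mathbb S)\longrightarrow\bigl\{\pi_i\mathrm{Tot}_mK(L_nR^\bullet)\bigr\}_n$$
is an isomorphism of pro-groups. Its inverse is represented by a homomorphism out of some stage $n_0$. For $n\geq n_0$, composing it with $K_i(L_n^\lambda\mathbb S)\to\pi_i\mathrm{Tot}_mK(L_{n_0}R^\bullet)$ gives a retraction onto $K_i(\mathbb S)$. ∎
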